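\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Op}{\Omega_{\mathrm{pol}}}
\newcommand{\okf}{\mathbb{K}^*_{\mathrm{orb}}}
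\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Torsion in the $K$-theory of moduli spaces of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group with torsion-free fundamental group. Let $Z$ be the space of representations in $G$ of the fundamental group of a compact oriented surface, with boundary holonomies in prescribed conjugacy classes. We prove that the {\bf integral equivariant $K$-theory} $K_G^*(Z)$ is a free abelian group, whether or not $Z$ is smooth. Thus the absence of torsion that Atiyah and Bott found for unitary groups persists, in $K$-theory, for all these structure groups, although it fails in cohomology. Our two tools are a {\bf split} form of Kirwan surjectivity for group-valued moment maps and a regularity property of the equivariant $K$-homology ring of the loop group. We give applications to the full orbifold $K$-theory of moduli orbifolds, and to representation spaces of Fuchsian groups and of Seifert fibered homology spheres.
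\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to prove that the {\bf integral $K$-theory} of the {\bf moduli stack of flat connections} on a compact oriented surface has no additive torsion, for every compact connected structure group whose fundamental group has none. This includes all simply connected groups, and in particular the spin groups and the simply connected exceptional groups.

For unitary groups the absence of torsion is classical. Atiyah and Bott \cite{AB83} proved that the moduli space of stable bundles of coprime rank and degree has torsion-free integral cohomology, and Nitsure \cite{Nit86} carried their method over to parabolic bundles. For a general group $G$, Atiyah and Bott work with rational coefficients, and the integral statement is in fact false. For a closed surface, the cohomology of the moduli stack contains $H^*(BG;\Z)$ as a summand, and this has torsion already for $G_2$ and $Spin(7)$. Forgetting the group action does not help: for the $2$-torus, the identity component of the space of representations has torsion at every prime dividing the order of the Weyl group \cite{GH26}.

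On the other hand, Hodgkin \cite{Hod67} showed that $K^*(G)$ is torsion-free as soon as $\pi_1(G)$ is, and Brylinski and Zhang \cite{BZ00} proved the same for $K_G^*(G)$. Since $G$ is the space of representations of the fundamental group of a circle, one is led to ask whether $K$-theory also removes the torsion for surfaces. Harada and Selick \cite{HS10}, building on work of Bott, Tolman and Weitsman \cite{BTW04}, proved a $K$-theoretic Kirwan surjectivity theorem for quotients of loop group spaces; surjectivity alone, however, does not control torsion. Adem and G\'omez \cite{AG12} computed the equivariant $K$-theory of the space of commuting pairs rationally, and integrally for $SU(2)$. To our knowledge the question for general $G$ has remained open. We answer it here.

Let $G$ be a compact connected Lie group, let $g,r\geq 0$, and let $\cC_1,\dots,\cC_r\subseteq G$ be conjugacy classes. The group $G$ acts by conjugation on $M:=G^{2g}\times\cC_1\times\dots\times\cC_r$. Set
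\begin{equation}\label{eq:Z}
\Phi(a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r):=\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^r c_j,
\qquad Z:=\Phi^{-1}(e).
\end{equation}
Then $[Z/G]$ is the moduli stack of flat $G$-connections on a surface of genus $g$ with $r$ boundary circles, whose holonomy around the $j$th circle lies in $\cC_j$. We write $K_G^*=K_G^0\oplus K_G^1$ for equivariant complex $K$-theory \cite{Seg68}, taken in its representable form on noncompact spaces. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Z$ be as in \eqref{eq:Z}, and suppose that one of the following conditions holds:
\begin{enumerate}
\item $\pi_1(G)$ is torsion-free;
\item $g=0$, and the elements of each $\cC_j$ have connected centralizers.
\end{enumerate}
Then $K_G^0(Z)$ and $K_G^1(Z)$ are free abelian groups. If $g=0$, then moreover $K_G^1(Z)=0$.
\end{theorem}

The conjugacy classes are not assumed to be generic, so $Z$ may be singular. For $r=0$ the theorem applies to the full representation space $\Hom(\pi_1\Sigma,G)$ of a closed oriented surface $\Sigma$.

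The proof has two parts. The first is valid for any {\bf quasi-Hamiltonian $G$-space} $(M,\omega,\Phi)$ in the sense of Alekseev, Malkin and Meinrenken \cite{AMM98}, who showed that \eqref{eq:Z} is an example. The level set $Z=\Phi^{-1}(e)$ is contained, as the set of constant paths, in the {\bf homotopy fiber}
\[
\cX:=\{(m,\gamma)\in M\times C([0,1],G) : \gamma(0)=e,\ \gamma(1)=\Phi(m)\}.
\]

\begin{theorem}\label{thm:split}
Let $G$ be a compact connected Lie group and $(M,\omega,\Phi)$ a compact quasi-Hamiltonian $G$-space. Then the restriction map $K_G^*(\cX)\to K_G^*(\Phi^{-1}(e))$ is a split surjection of graded abelian groups.
\end{theorem}

We prove this in Section~\ref{sec:normalform}. The use of the energy on $\cX$, and of its finite-dimensional approximations, is due to Bott, Tolman and Weitsman \cite{BTW04}, who followed Kirwan \cite{Kir84}; for ordinary moment maps, surjectivity in $K$-theory is a theorem of Harada and Landweber \cite{HaL07}. The splitting comes from division by an Euler class. It is the $K$-theoretic form of the ``windows'' of geometric invariant theory \cite{HL15,BFK19,HLP20}.

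The second part shows that $K_G^*(\cX)$ is torsion-free. When $r=0$, the space $\cX$ fibers over $G^{2g}$ with fiber the based loop group $\Omega G$. The base may have torsion in its homology, so the usual spectral sequence is of little use. We filter $G$ instead by the faces of an alcove. In Section~\ref{sec:alcove} we show that the resulting complex has projective cohomology over the representation ring of a maximal torus. In Section~\ref{sec:main} we show that this complex cannot distinguish $\cX$ from the product $G^{2g}\times\Omega G$, and deduce Theorem~\ref{thm:main}.

The last two sections contain applications. When $G$ acts locally freely, $[Z/G]$ is an orbifold, and Section~\ref{sec:orbifold} treats its twisted sectors.

\begin{theorem}\label{thm:orb}
Suppose that $G$ is simply connected and acts locally freely on $Z$. Assume either that $G$ is a product of groups $SU(n)$ and $Sp(n)$, or that $g=0$ and every $\cC_j$ is regular. Then the integral full orbifold $K$-theory of $[Z/G]$ is a free abelian group.
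\end{theorem}

Section~\ref{sec:seifert} concerns Fuchsian groups and Seifert fibered homology spheres. Our methods do not cover structure groups with torsion in $\pi_1$ when $g\geq1$. Such groups occur as centralizers, and this is the reason for the extra hypotheses in Theorem~\ref{thm:orb}.

\section[Morse theory on the homotopy fiber]{A local normal form and Morse theory on the homotopy fiber}\label{sec:normalform}

Throughout this section $(M,\omega,\Phi)$ is a compact quasi-Hamiltonian $G$-space with respect to an invariant inner product on $\fg$. Let $\theta^L,\theta^R$ be the Maurer--Cartan forms, and let $\xi_M$ be the vector field generated by $\xi\in\fg$. We need only two consequences of the definition in \cite{AMM98}:\footnote{The definition requires $\ker\omega_m=\{\xi_M(m):\Ad_{\Phi(m)}\xi=-\xi\}$. This implies the second identity, since $d\Phi(\xi_M(m))=0$ exactly when $\Ad_{\Phi(m)}\xi=\xi$.}
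\begin{equation}\label{eq:axioms}
\iota(\xi_M)\omega=\tfrac12\,\Phi^*\langle\theta^L+\theta^R,\xi\rangle,
\qquad \ker\omega_m\cap\ker d\Phi_m=0.
\end{equation}
In particular, if $\Ad_{\Phi(m)}\xi=\xi$, then at the point $m$ we have
\begin{equation}\label{eq:commuting}
\iota(\xi_M)\omega=\langle\xi,\Phi^*\theta^L\rangle
\qquad\text{and}\qquad d\Phi(\xi_M)=0.
\end{equation}

Let $\rho$ be the injectivity radius of $G$. For $n\geq1$ put
\[
Y:=\{(m,x_1,\dots,x_n)\in M\times\fg^n : e^{x_1}\cdots e^{x_n}=\Phi(m),\ |x_i|<\rho\},
\qquad f:=n\sum_{i=1}^n|x_i|^2 .
\]
The partial products $g_i:=e^{x_1}\cdots e^{x_i}$, for $0<i<n$, identify $Y$ with an open subset of $M\times G^{n-1}$. We also set $g_0=e$ and $g_n=\Phi(m)$. For $c<n\rho^2$ the set $\{f\leq c\}$ is compact.

A point of $Y$ determines a broken geodesic from $e$ to $\Phi(m)$, and $f$ is its energy. Replace the continuous paths in $\cX$ by piecewise smooth ones, topologized as in \cite[\S16]{Mil63}, and let $\cX^c$ be the open subset where the energy is less than $c$. The homotopies in \cite[Theorems 16.2 and 17.1]{Mil63} are built from short geodesics, so they can be carried out equivariantly and continuously in the endpoint (see also \cite{BTW04}). Hence the replacement does not change the $G$-homotopy type of $\cX$, and
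\begin{equation}\label{eq:approx}
\{f<c\}\longrightarrow\cX^c \quad\text{is a $G$-homotopy equivalence for } c<n\rho^2 .
\end{equation}

For $\beta\in\fg$, define
\[
C_\beta:=\{(m,\beta/n,\dots,\beta/n)\in Y : \beta_M(m)=0\}.
\]

\begin{lemma}\label{lem:crit}
With the notation above:
\begin{enumerate}
\item The critical set of $f$ is the union of the $C_\beta$, and $f=|\beta|^2$ on $C_\beta$.
\item If $H\subseteq G$ is a torus and $\xi\in\fh$, then $\langle\xi,x_1+\dots+x_n\rangle$ is locally constant on $Y^H$.
\item For $c<n\rho^2$, the $\beta$ with $|\beta|^2\leq c$ and $C_\beta\neq\emptyset$ form finitely many adjoint orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^{x_i}=g_{i-1}^{-1}g_i$, the Gauss lemma gives $d|x_i|^2=2\langle x_i,\,g_i^*\theta^L-g_{i-1}^*\theta^L\rangle$. Therefore
\begin{equation}\label{eq:df}
\frac{1}{2n}\,df=\sum_{i=1}^{n-1}\langle x_i-x_{i+1},\,g_i^*\theta^L\rangle+\langle x_n,\Phi^*\theta^L\rangle .
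\end{equation}
The $n$ terms on the right are the components along the $n$ factors of $M\times G^{n-1}$. So $df$ vanishes exactly when the $x_i$ have a common value $\beta/n$ and $\langle\beta,\Phi^*\theta^L\rangle$ vanishes at $m$. Given the first condition we have $\Phi(m)=e^\beta$, and by \eqref{eq:axioms} and \eqref{eq:commuting} the second is then equivalent to $\beta_M(m)=0$. This proves (1).

On $Y^H$, all $x_i$ and $g_i$ commute with $\xi$. Hence $d\langle\xi,x_i\rangle=\langle\xi,\,g_i^*\theta^L-g_{i-1}^*\theta^L\rangle$ there. The sum over $i$ is $\langle\xi,\Phi^*\theta^L\rangle=\iota(\xi_M)\omega=0$, which proves (2).

For (3), conjugate $\beta$ into the Lie algebra of a maximal torus $T$ and take $y\in C_\beta$. Let $H$ be the identity component of the stabilizer in $T$ of the corresponding point $m$. As $M$ is compact, only finitely many $H$ occur. We have $\beta\in\fh$ and $y\in Y^H$, so by (2) the component of $Y^H$ through $y$ determines $\beta$. Only finitely many components meet the compact set $\{f\leq c\}$.
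\end{proof}

Fix $\beta$ with $0<|\beta|^2<n\rho^2$ and $C_\beta\ne\emptyset$. Let $H$ be the closure of $\exp(\R\beta)$, and let $L$ be its centralizer in $G$, which is connected. By Lemma~\ref{lem:crit}(2),
\[
N_\beta:=\{y\in Y^H : \langle\beta,x_1+\dots+x_n\rangle=|\beta|^2\}
\]
is an $L$-invariant union of components of $Y^H$. On $N_\beta$ we have $f=|\beta|^2+u$, where
\[
u:=n\sum_{i=1}^n|x_i-\beta/n|^2 .
\]
The function $u$ is nonnegative, its zero set is $C_\beta$, and $\{u\leq\delta\}$ is compact for small $\delta$. The set $C_\beta$ may be singular, but the next result shows that $f$ is nondegenerate transversally to $G\cdot N_\beta$.

\begin{proposition}\label{prop:normal}
For small $\delta>0$ there are Euclidean $L$-vector bundles $\nu_+,\nu_-$ over $\{u<\delta\}\subseteq N_\beta$, without nonzero $H$-fixed vectors, and a $G$-equivariant open embedding
\[
G\times_L\{(y,v_+,v_-)\in\nu_+\oplus\nu_- : |v_\pm|^2<\delta\}\longrightarrow Y,
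\]
given by $[k,y]\mapsto k\cdot y$ on the zero section, under which
\[
f=|\beta|^2+u(y)+|v_+|^2-|v_-|^2 .
\]
\end{proposition}

\begin{proof}
Choose an invariant metric on $Y$. For $y\in N_\beta$, call a vector in $\mathsf{T}_yY$ \emph{moving} if it is orthogonal to $\mathsf{T}_yN_\beta=(\mathsf{T}_yY)^H$. Since $\operatorname{ad}\beta$ is invertible on $\fl^\perp$, the action embeds $\fl^\perp$ in the space of moving vectors whenever $y$ is near $C_\beta$. Let $\nu_y$ be the orthogonal complement of $\fl^\perp\cdot y$ in that space.

We claim that for $y\in C_\beta$ the Hessian of $f$ is nondegenerate on $\nu_y$. The Hessian is $H$-invariant, so it pairs fixed and moving vectors trivially, and it annihilates $\fl^\perp\cdot y$. It is therefore enough to show that a moving vector $(v,\dot x_1,\dots,\dot x_n)$ in the kernel of the full Hessian lies in $\fl^\perp\cdot y$.

By \eqref{eq:df}, the $\dot x_i$ have a common value, which lies in $\fl^\perp=[\fl^\perp,\beta]$. After subtracting a vector in $\fl^\perp\cdot y$, we may assume that this value is zero. Choose a curve $(m(s),x_1(s),\dots,x_n(s))$ in $Y$ with the given tangent vector. Then $x_i(s)=\beta/n+O(s^2)$, so $\Ad_{\Phi(m(s))}\beta=\beta+O(s^2)$. Thus \eqref{eq:commuting} holds at $m(s)$, with $\xi=\beta$, up to $O(s^2)$. Since $df=O(s^2)$ along the curve, \eqref{eq:df} shows that $\langle\beta,\Phi^*\theta^L\rangle=O(s^2)$. Hence both $\iota(\beta_M)\omega$ and $d\Phi(\beta_M)$ are $O(s^2)$ at $m(s)$, and \eqref{eq:axioms} gives $\beta_M(m(s))=O(s^2)$. This says that $v$ is fixed by $H$. As the vector is moving, $v=0$, and the claim follows.

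The exponential map gives a $G$-map from a neighborhood of the zero section in $G\times_L\nu$ to $Y$. It is a local diffeomorphism along the compact set $G\times_LC_\beta$. It is also injective on that set, because $kC_\beta\cap C_\beta\neq\emptyset$ forces $\Ad_k\beta=\beta$. So it is an open embedding near $G\times_LC_\beta$. On each fiber $\nu_y$ the function $f$ is $H$-invariant, so the origin is a critical point, and by the claim it is nondegenerate for $y$ near $C_\beta$. The equivariant Morse lemma with parameters (cf.\ \cite[\S4]{Was69}), applied to $f-|\beta|^2-u$, finishes the proof.
\end{proof}

We next sharpen the usual statement that the Euler class of $\nu_-$ is not a zero divisor.

\begin{lemma}\label{lem:division}
Let $L$ be a compact connected Lie group, and $H\subseteq L$ a central torus acting trivially on a compact $L$-manifold $N$, possibly with boundary. Let $\nu\to N$ be a real $L$-vector bundle without nonzero $H$-fixed vectors. Then $\nu$ has an invariant complex structure for which multiplication by the Euler class $\lambda=\sum_j(-1)^j[\Lambda^j\nu]$ on $K_L^*(N)$ has an additive left inverse.
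\end{lemma}

\begin{proof}
We may assume that $N$ is connected and $\nu\neq0$. Choose a circle in $H$ that fixes no nonzero vector of $\nu$, and give $\nu$ the complex structure in which all weights of this circle are positive. This structure is $L$-invariant because the circle is central. Decomposing bundles into weight spaces makes $K:=K_L^*(N)$ a graded ring $\bigoplus_{w\in\Z}K(w)$. We have $\lambda=\lambda_0+\dots+\lambda_d$ with $\lambda_w\in K(w)$, where $\lambda_0=1$ and $\lambda_d=\pm[\det\nu]$ are units.

If the lowest and highest nonzero components of $x\in K$ have weights $a$ and $b$, then those of $\lambda x$ have weights $a$ and $b+d$. So multiplication by $\lambda$ is injective, and $\lambda K$ meets $K':=\bigoplus_{0\leq w<d}K(w)$ trivially. Given any class, we can subtract multiples of $\lambda$ to remove its components of weight at least $d$, starting from the top, and then those of negative weight, starting from the bottom. Hence $K=\lambda K\oplus K'$.
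\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:split}]
By Lemma~\ref{lem:crit}, the critical values below $n\rho^2$ do not change when $n$ is increased, and only finitely many lie in any bounded interval. Let $c>0$ be a critical value and take $n\rho^2>c$. Choose representatives $\beta$ of the orbits with $|\beta|^2=c$ and $C_\beta\neq\emptyset$, and disjoint charts as in Proposition~\ref{prop:normal}.

In each chart, let $V_0$ be the sum of the vertical field $(-v_+,v_-)$ and the horizontal lift of $-\nabla u$, taken with respect to invariant orthogonal connections on $\nu_\pm$. Then $V_0f=-|\nabla u|^2-2|v_+|^2-2|v_-|^2$. Patching with $-\nabla f$, we get an invariant vector field $V$ which equals $V_0$ near each $G\cdot C_\beta$, vanishes on the critical set, and satisfies $Vf<0$ elsewhere. Put
\[
U:=\{f<c+\varepsilon\},\qquad
\cS:=\coprod_\beta G\times_L\{v_-=0,\ u+|v_+|^2<\varepsilon\}.
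\]
We choose $\varepsilon>0$ so small that $c+\varepsilon<n\rho^2$, that $c$ is the only critical value in $[c-\varepsilon,c+\varepsilon]$, and that $V=V_0$ near the closure of $\cS$. Then $\cS$ is a closed submanifold of $U$ with normal bundle $\nu_-$. Since $V$ is tangent to $\cS$, its forward flow preserves $U\setminus\cS$.

Consider a trajectory in $U$ that never reaches $\{f\leq c-\varepsilon\}$. All its limit points are critical points of level $c$, so it eventually stays in a region where $V=V_0$. There $|v_-|$ grows exponentially unless it is zero. Hence the trajectory lies in $\cS$. It follows that the flow defines an equivariant deformation retraction of $U\setminus\cS$ onto $\{f\leq c-\varepsilon\}$.

A critical point of $f|_{Y^H}$ is a critical point of $f$, so $\varepsilon$ is a regular value of $u$. Thus $K_G^*(\cS)\cong\bigoplus_\beta K_L^*(\{u\leq\varepsilon\})$, and each $\{u\leq\varepsilon\}$ is a compact manifold with boundary. Give $\nu_-$ the complex structure of Lemma~\ref{lem:division}. The composite
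\[
K_G^*(\cS)\xrightarrow{\ \cong\ }K_G^*(U,U\setminus\cS)\longrightarrow K_G^*(U)\longrightarrow K_G^*(\cS),
\]
whose first arrow is the Thom isomorphism, is multiplication by the Euler class. By the lemma, the middle arrow has a left inverse. The long exact sequence of the pair therefore breaks into split short exact sequences. By \eqref{eq:approx}, the map $K_G^*(\cX^{c+\varepsilon})\to K_G^*(\cX^{c-\varepsilon})$ is a split surjection.

Now choose regular values $0<c_1<c_2<\cdots$ tending to infinity, with $c_1<\rho^2$ and no critical value in $(0,c_1]$. All maps in the tower $K_G^*(\cX^{c_i})$ are split surjections. Milnor's exact sequence gives $K_G^*(\cX)=\varprojlim K_G^*(\cX^{c_i})$, and composing the splittings gives a section of $K_G^*(\cX)\to K_G^*(\cX^{c_1})$.

Finally, take $n=1$. The sets $\{f\leq c\}$, for $0<c\leq c_1$, are compact neighborhoods of $\Phi^{-1}(e)$ in $M$, and their intersection is $\Phi^{-1}(e)$. The inclusions between them are $G$-homotopy equivalences. By the continuity of $K$-theory on compact spaces \cite[\S2]{Seg68},
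\begin{equation}\label{eq:bottom}
K_G^*(\cX^{c_1})\cong K_G^*(\{f\leq c_1\})\cong K_G^*(\Phi^{-1}(e)),
\end{equation}
which completes the proof.
\end{proof}

\section{The alcove complex}\label{sec:alcove}

Fix a maximal torus $T\subseteq G$. Let $R:=R(T)$ be its representation ring and $\F$ the field of fractions of $R$. By Segal's localization theorem \cite[\S4]{Seg68}, restriction from a compact $T$-space to its fixed set becomes an isomorphism in $K_T^*$ after tensoring with $\F$. We begin with two other standard tools.

\begin{definition}
A $T$-space is {\bf paved} if it is $T$-homotopy equivalent to a space built from the empty set by attaching a finite or countable sequence of discs $D(V_i)$, where each $V_i$ is a real representation of $T$ with $V_i^T=0$.
\end{definition}

\begin{lemma}\label{lem:paved}
Let $F$ be paved. Then $K_T^1(F)=0$, and $K_T^0(F)\to K_T^0(F^T)$ is injective. Moreover there is an isomorphism $K_T^*(B\times F)\cong\prod_iK_T^*(B)$, with one factor for each disc, which is natural in the $T$-space (or pair) $B$.
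\end{lemma}

\begin{proof}
This is the usual induction over even cells; compare \cite[\S3]{GHH12}. Let $F_i$ be the $i$th stage. Each $V_i$ has an invariant complex structure, so inductively $K^1_T(F_i)=0$ and there are exact sequences $0\to R\to K_T^0(F_i)\to K_T^0(F_{i-1})\to0$. The generator of $R$ is a Thom class, and it restricts to a nonzero element of the domain $R$ at the center of the $i$th disc. Passing to the limit gives the first two claims. Lift the Thom classes to $e_i\in K_T^0(F)$. Then $(b_i)\mapsto\sum_i b_i\times e_i$ is an isomorphism for each $F_i$, hence also in the limit.
\end{proof}

Flag manifolds are paved, by Morse theory for a generic component of the moment map. The based loop group $\Omega G$ is paved too, by an argument of Bott \cite{Bot56}. Indeed, multiplication by a path in $T$ identifies $\Omega G$ with the space of paths from $e$ to a topological generator of $T$. The geodesics in this space lie in $T$ and are nondegenerate critical points of the energy. Their negative spaces contain no nonzero fixed vectors, because $T$ is flat. Equivariant handle attachment \cite{Was69} now gives the paving. Note also that the product of a flag manifold and a paved space is paved.

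For the second tool, let $H_1,\dots,H_N\subseteq G$ be closed connected subgroups containing $T$, and consider
\[
\pi:\widehat O:=(G/T)^N\longrightarrow O:=G/H_1\times\dots\times G/H_N .
\]
This is a bundle of complex flag manifolds. For a $T$-space $E$ over $O$, write $\widehat E:=E\times_O\widehat O$. The fiberwise Pontryagin--Thom construction gives a $K_T^*(E)$-linear map
\begin{equation}\label{eq:push}
\pi_!:K_T^*(\widehat E)\to K_T^*(E),\qquad \pi_!\pi^*=\mathrm{id},
\end{equation}
which commutes with pullback along maps over $O$. The identity holds because the Dolbeault operator of a flag manifold has index $1$. For the same reason, $K_G^*(E)\to K_T^*(E)$ is injective for any $G$-space $E$; see \cite[\S4]{Ati68}. By \eqref{eq:push}, $K_T^1(O)=0$ and $K_T^0(O)$ is a finitely generated projective $R$-module. It is the tensor product of the modules $K_T^0(G/H_i)$, since the K\"unneth map for $O$ is a retract of the one for $\widehat O$.

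For the rest of this section, assume that $\pi_1(G)$ is torsion-free. Equivalently, $G':=[G,G]$ is simply connected. The centralizer of every element of $G$ is then connected \cite{Bor61}. Let $T':=T\cap G'$, let $l:=\dim T'$, and let $\Delta\subseteq\ft'$ be a closed alcove containing $0$. For a nonempty face $\sigma$ of $\Delta$, the centralizer $G_\sigma$ of $\exp\xi$ is the same for all $\xi$ in the relative interior of $\sigma$, and $G_\sigma\subseteq G_\tau$ when $\tau\subseteq\sigma$. The {\bf alcove complex} is
\[
C^j:=\bigoplus_{\dim\sigma=j}K_T^0(G/G_\sigma),
\]
with differential given by the pullbacks along $G/G_\sigma\to G/G_\tau$, multiplied by the incidence numbers of $\Delta$. It is the $E_1$ term of the spectral sequence for $K_T^*(G')$ associated to the quotient map $G'\to\Delta$.

\begin{proposition}\label{prop:alcove}
Each $H^j(C)$ is a projective $R$-module of rank $\binom lj$. Consequently $C$ is chain homotopy equivalent to $H^*(C)$ with zero differential.
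\end{proposition}

The abutment of this spectral sequence is known from \cite{BZ00}, and spectral sequences of this kind are studied in \cite{AG12}. We need the $E_2$ term itself, and we give a direct proof. It uses the affine Tits building, whose relation to loop groups is explained in \cite{Mit88} and which is used for twisted $K$-theory in \cite{Kit09,Mei09}. The Hopf algebra that appears is the $K$-homology of the loop group, as in \cite{Cla74,BFM05}.

\begin{proof}
Let $\cL$ be the group of polynomial loops $\R/\Z\to G'$, and $\Op\subseteq\cL$ the subgroup of based loops. For $\xi$ in the relative interior of $\sigma$, put
\[
\cL_\sigma:=\{s\mapsto e^{s\xi}ke^{-s\xi} : k\in G_\sigma\cap G'\},\qquad \cF_\sigma:=\cL/\cL_\sigma .
\]
The $\cF_\sigma$ are the affine flag varieties of $G'$, and $T$ acts on them by conjugation. In particular, $\cF_{\{0\}}=\Op$ and $\cF_\Delta=\Op\times G/T$.

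We use the following facts about the Bruhat decomposition \cite{PS86,Mit88,Kum02}. Let $W^\sigma$ be the set of elements $w$ of the affine Weyl group such that $\ell(ws)>\ell(w)$ for every reflection $s$ in a facet of $\Delta$ containing $\sigma$. Then $\cF_\sigma$ is a disjoint union of cells indexed by $w\in W^\sigma$, each equivariantly isomorphic to a complex representation of dimension $\ell(w)$. The cells with $\ell(w)\leq d$ form a compact set $\cF^d_\sigma$. For $\tau\subseteq\sigma$, the projection $\cF_\sigma\to\cF_\tau$ maps the cell of $w$ isomorphically onto the cell of $w$ if $w\in W^\tau$, and maps it into $\cF_\tau^{\ell(w)-1}$ otherwise.

For a $T$-space $E$, set $h(E):=\varinjlim\Hom_R(K_T^0(E'),R)$, where $E'$ runs over the compact invariant subsets. Then $h(\cF_\sigma)$ is a free $R$-module, filtered by $d$, with one generator for each cell. On products of these spaces, $h$ satisfies the K\"unneth formula. The proof now has three steps.

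\emph{Step 1: a resolution.} Let $P_j:=\bigoplus_{\dim\sigma=j}h(\cF_\sigma)$, with differential given by the projections and the incidence numbers. For $w$ in the affine Weyl group, let $\Delta_w$ be the union of the facets whose reflections $s$ satisfy $\ell(ws)<\ell(w)$. Then $w\in W^\sigma$ if and only if $\sigma\not\subseteq\Delta_w$. So the associated graded complex of $P$, for the filtration by $d$, is the direct sum over $w$ of the relative cellular chain complexes $C_*(\Delta,\Delta_w;R)$.

We have $\Delta_1=\emptyset$. For $w\neq1$, the reflections in question form a nonempty set generating a finite group, so the corresponding facets have a common point. Then $\Delta_w$ is star-shaped and $C_*(\Delta,\Delta_w;R)$ is acyclic. Therefore
\begin{equation}\label{eq:resolution}
0\to P_l\to\dots\to P_0\to R\to0
\end{equation}
is exact.

\emph{Step 2: the module structure.} Multiplication of loops, inversion and the diagonal make $A:=h(\Op)$ a Hopf algebra over $R$. The $T$-fixed points of $\Op$ form the abelian group $\Hom(S^1,T')$. By localization, the free module $A$ embeds in the group algebra of this group over $\F$, so $A$ is commutative. Left multiplication by $\Op$ makes \eqref{eq:resolution} a complex of $A$-modules.

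Evaluation at $0$ defines $\Op$-invariant maps $\cF_\sigma\to G/G_\sigma$, and $\cF_\Delta\to\cF_\sigma$ is the pullback of $G/T\to G/G_\sigma$. The transposes of the maps \eqref{eq:push} are sections of
\[
h(\cF_\Delta)\to h(\cF_\sigma)\qquad\text{and}\qquad h(G/T)\to h(G/G_\sigma),
\]
compatible with evaluation. The first section is $A$-linear, because the action $\Op\times\cF_\sigma\to\cF_\sigma$ is a map over $G/G_\sigma$. Now $h(\cF_\Delta)=A\otimes_Rh(G/T)$ is free of finite rank over $A$. Hence $h(\cF_\sigma)$ is finitely generated and projective over $A$. Also, the map $R\otimes_Ah(\cF_\sigma)\to h(G/G_\sigma)$ is a retract of the corresponding isomorphism for $\sigma=\Delta$, so it is an isomorphism. Thus
\[
R\otimes_AP\cong\Hom_R(C,R).
\]

\emph{Step 3: regularity.} Let $R\to k$ be a homomorphism to a field, and put $A_k:=A\otimes_Rk$. The exact sequence \eqref{eq:resolution} consists of free $R$-modules, so it stays exact after tensoring with $k$. It becomes a resolution of $k$, of length at most $l$, by finitely generated projective $A_k$-modules. Hence
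\[
\dim_kH^j(C\otimes_Rk)=\dim_k\Tor_j^{A_k}(k,k).
\]
By Schanuel's lemma, the augmentation ideal $I\subseteq A_k$ is finitely generated. Choose a finitely generated Hopf subalgebra $A'\subseteq A_k$ containing generators of $I$ \cite[\S3.3]{Wat79}. The homomorphism of affine group schemes $\Spec A_k\to\Spec A'$ has trivial kernel, so it is a closed embedding \cite[\S15.3]{Wat79}. Thus $A_k=A'$ is Noetherian.

The residue field of the local ring $(A_k)_I$ has projective dimension at most $l$. By the Auslander--Buchsbaum--Serre theorem \cite[\S19]{Mat86}, this ring is regular of some dimension $l'\leq l$. The Koszul complex then gives
\[
\dim_kH^j(C\otimes_Rk)=\binom{l'}{j}\leq\binom lj .
\]
On the other hand, localization identifies $C\otimes_R\F$ with a cellular cochain complex of $(G')^T=T'$. So equality holds for $k=\F$.

The rank of a differential can only drop on passing from $\F$ to $k$, and any drop would increase the cohomology. So these ranks do not depend on $k$. Since $R$ is a Noetherian domain, the cokernels of the differentials are projective. Their images and kernels are therefore direct summands, and the proposition follows.
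\end{proof}

\section{The main theorem and a first corollary}\label{sec:main}

We first treat closed surfaces. Let $B:=G^{2g}$, let $\phi:B\to G$ be the product of commutators, and let $\cX_g$ be its homotopy fiber. The projection $\cX_g\to B$ is an equivariant fibration with fiber $\Omega G$. Since $\phi\equiv e$ on $T^{2g}$, we have
\begin{equation}\label{eq:fixed}
\cX_g^T=T^{2g}\times\Omega T=(B\times\Omega G)^T .
\end{equation}

\begin{theorem}\label{thm:inject}
If $\pi_1(G)$ is torsion-free, or if $g=0$, then the restriction map
\[
K_T^*(\cX_g)\longrightarrow K_T^*(\cX_g^T)\cong\prod_{\pi_1(T)}R\otimes K^*(T^{2g})
\]
is injective.
\end{theorem}

\begin{proof}
For $g=0$ this is Lemma~\ref{lem:paved}, since $\cX_0=\Omega G$. So assume that $\pi_1(G)$ is torsion-free. Choose a subtorus $S$ with $T=T'\times S$. Multiplication $G'\times S\to G$ is a $T$-equivariant homeomorphism, where $T$ acts trivially on $S$. We obtain an invariant map $B\to(\Delta\times S)^{2g}$. Give the target the product cell structure formed from the faces of $\Delta$ and the minimal cell structure on $S$, and filter $B$ by the preimages $B_j$ of the skeleta.

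The fiber over an interior point of a cell $\kappa$ is a product $O_\kappa=\prod_{i=1}^{2g}G/G_{\sigma_i}$. It is embedded in $B$ by
\[
(k_iG_{\sigma_i})_i\longmapsto(k_ie^{\xi_i}k_i^{-1}e^{\eta_i})_i,
\]
where $\xi_i$ is interior to $\sigma_i$ and $\eta_i\in\operatorname{Lie}(S)$. The space $B_j$ is obtained from $B_{j-1}$ by attaching a copy of $D^j\times O_\kappa$ for each $j$-cell $\kappa$. So for a $T$-fibration $\cY\to B$, this finite filtration gives a spectral sequence
\[
E_1^j(\cY)=\bigoplus_{\dim\kappa=j}K_T^*(\cY|_{O_\kappa})\ \Longrightarrow\ K_T^*(\cY).
\]
We give $\cY^T$ the induced filtration, and compare the cases $\cY=\cX_g$ and $\cY=B\times\Omega G$.

\emph{Step 1: the two $E_1$ terms agree.} Fix a cell, write $O=O_\kappa$, and let $E$ be either $\cX_g|_O$ or $O\times\Omega G$. In both cases $E^T=O^T\times\Omega T$. For $k=(k_iT)_i\in\widehat O=(G/T)^{2g}$, define
\[
\psi_k(s):=\phi\bigl((k_ie^{s\xi_i}k_i^{-1}e^{s\eta_i})_i\bigr),\qquad 0\leq s\leq1 .
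\]
This is a path from $e$ to $\phi(\pi(k))$. It depends $T$-equivariantly on $k$, and it is constant when $k\in\widehat O^T$. Hence $(k,\gamma)\mapsto(k,\psi_k\gamma)$ is an equivariant trivialization of the pullback of $\cX_g$ to $\widehat O$, and it is the identity on fixed points. Thus in both cases $\widehat E\cong\widehat O\times\Omega G$, with the same identification of the fixed set.

Since $\widehat E$ is paved, \eqref{eq:push} shows that $K_T^1(E)=0$ and that $K_T^0(E)\to K_T^0(E^T)$ is injective. We claim that the image is
\begin{equation}\label{eq:image}
\{y\in K_T^0(E^T) : \text{the pullback of $y$ to $\widehat E^T$ extends to $\widehat E$}\}.
\end{equation}
The image is certainly contained in this set. Conversely, suppose that $x\in K_T^0(\widehat E)$ extends the pullback of $y$. The preimage of $E^T$ in $\widehat E$ is $\pi^{-1}(O^T)\times\Omega T$. This space is paved, and its fixed set is $\widehat E^T$. So $x$ agrees with $\pi^*y$ on all of it. By base change, $\pi_!x$ restricts to $\pi_!\pi^*y=y$, which proves the claim.

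The set \eqref{eq:image} is the same for both choices of $E$. Hence restriction identifies $E_1(\cX_g)$ and $E_1(B\times\Omega G)$ with one and the same subcomplex of the $E_1$ term of the fixed set \eqref{eq:fixed}.

\emph{Step 2: injectivity on $E_2$.} By Step 1, the map $E_2(\cX_g)\to E_2(\cX_g^T)$ is identified with the composite
\[
E_2(B\times\Omega G)\longrightarrow E_2(T^{2g}\times\Omega G)\longrightarrow E_2(T^{2g}\times\Omega T).
\]
The second arrow is the injection $K_T^0(\Omega G)\to K_T^0(\Omega T)$ tensored with the free group $H^*(T^{2g};\Z)$, so it is injective. By Lemma~\ref{lem:paved}, the first arrow is a product of copies of $E_2(B)\to E_2(B^T)$. Now
\[
E_1(B)\cong\bigl(C\otimes H^*(S;\Z)\bigr)^{\otimes_R\,2g}
\]
as complexes, so $E_2(B)$ is a projective $R$-module by Proposition~\ref{prop:alcove}. The map $E_2(B)\to E_2(B^T)$ becomes an isomorphism over $\F$, and is therefore injective.

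\emph{Step 3: degeneration.} The spectral sequence of $T^{2g}\times\Omega T$ is a product of Atiyah--Hirzebruch spectral sequences of a torus, so it degenerates at $E_2$. By Step 2 and induction on the page, the spectral sequence of $\cX_g$ also degenerates at $E_2$, and restriction is injective on $E_\infty$. Since the filtration is finite, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Choose $\zeta_j\in\ft$ with $e^{\zeta_j}\in\cC_j$. Under either hypothesis the centralizer of $e^{\zeta_j}$ is connected, so \eqref{eq:push} applies to the map $(G/T)^r\to\prod_j\cC_j$. Let $\widehat\cX$ be the pullback of $\cX$ along this map. For $k=(k_jT)_j\in(G/T)^r$, put $\gamma_k(s):=\prod_jk_je^{s\zeta_j}k_j^{-1}$. Replacing each path $\gamma$ by $\gamma\gamma_k^{-1}$ defines an equivariant homeomorphism
\[
\widehat\cX\cong\cX_g\times(G/T)^r .
\]
Using a section provided by Theorem~\ref{thm:split}, we obtain injections of graded abelian groups
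\[
K_G^*(Z)\hookrightarrow K_G^*(\cX)\hookrightarrow K_T^*(\cX)\hookrightarrow K_T^*\bigl(\cX_g\times(G/T)^r\bigr).
\]
By Lemma~\ref{lem:paved}, the last group is a finite product of copies of $K_T^*(\cX_g)$. By Theorem~\ref{thm:inject}, it embeds in a countable product of copies of $R\otimes K^*(T^{2g})$. When $g=0$ this product vanishes in odd degree, so $K_G^1(Z)=0$.

In all cases, $K_G^*(Z)$ embeds in a countable product of copies of $\Z$. By \eqref{eq:bottom} it is the equivariant $K$-theory of a compact manifold with boundary, so it is countable. Every countable subgroup of a countable product of copies of $\Z$ is free, by a theorem of Specker \cite{Spe50}.
\end{proof}

The center of $G$ acts trivially on $Z$, and one often divides it out. This does not affect the conclusion.

\begin{corollary}\label{cor:adjoint}
Let $G_{\mathrm{ad}}$ be the quotient of $G$ by its center. Under the hypotheses of Theorem~\ref{thm:main}, the group $K^*_{G_{\mathrm{ad}}}(Z)$ is free abelian. If $G_{\mathrm{ad}}$ acts freely on a connected component $Z'$ of $Z$, then the ordinary $K$-theory $K^*(Z'/G)$ is free abelian, and it vanishes in odd degree when $g=0$.
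\end{corollary}

\begin{proof}
The group $K_G^*(Z)$ is a direct sum indexed by the characters of the center, and the summand for the trivial character is $K^*_{G_{\mathrm{ad}}}(Z)$. The compact real algebraic set $Z$ has finitely many components, so $K^*(Z'/G)=K^*_{G_{\mathrm{ad}}}(Z')$ is a summand of that group in turn.
\end{proof}

\begin{remark}
The section in Theorem~\ref{thm:split} is only additive. Accordingly, $K_G^*(Z)$ need not be free over $R(G)$. It has finite rank over $\Z$ whenever $G$ acts locally freely.
\end{remark}

\section{Moduli orbifolds}\label{sec:orbifold}

Suppose now that $G$ is simply connected and acts locally freely on $Z$. This is equivalent to $e$ being a regular value of $\Phi$ \cite{AMM98}, and it holds, for instance, when $r\geq1$ and $\cC_r$ is generic. Then $\mathfrak X:=[Z/G]$ is a compact symplectic orbifold, and Theorem~\ref{thm:main} says that its $K$-theory is torsion-free.

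The {\bf full orbifold $K$-theory} of Jarvis, Kaufmann and Kimura \cite{JKK07} also includes the twisted sectors. We are concerned only with its additive structure over $\Z$, which is the $K$-theory of the inertia stack:
\[
\okf(\mathfrak X)=\bigoplus_{[t]}K^*_{G_t}(Z^t).
\]
Here $G_t$ is the centralizer of $t$, and the sum runs over the finitely many conjugacy classes in $G$ with $Z^t\neq\emptyset$. We call a conjugacy class {\bf regular} if the centralizers of its elements are maximal tori.

\begin{proof}[\bf Proof of Theorem~\ref{thm:orb}]
Let $t\in T$. The group $G_t$ is connected and has $T$ as a maximal torus. Since $\cC_j\cap T$ is finite, $\cC_j\cap G_t$ is a finite union of conjugacy classes of $G_t$. Hence $Z^t$ is a finite disjoint union of spaces of the form \eqref{eq:Z} for the group $G_t$, with the same $g$ and $r$.

The centralizer of an element of $SU(n)$ has the form $S(U(n_1)\times\dots\times U(n_k))$. The centralizer of an element of $Sp(n)$ is a product of unitary and compact symplectic groups. These groups have simply connected commutator subgroups, so in the first case of the theorem $\pi_1(G_t)$ is torsion-free and Theorem~\ref{thm:main}(1) applies. In the second case, an element of $\cC_j\cap T$ has centralizer $T$ in $G$, hence also in $G_t$, and Theorem~\ref{thm:main}(2) applies.
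\end{proof}

If $Z^t\neq\emptyset$, then the center of $G_t$ is finite, since it fixes $Z^t$ pointwise. So only semisimple centralizers contribute. Conversely, when $g\geq1$ every semisimple centralizer contributes, because every element of a compact connected semisimple group is a commutator. We illustrate this in two cases.

\begin{example}
Let $G=Sp(n)$ with $n\geq2$, and let $g\geq1$. The sectors are indexed by $0\leq k\leq n$, and their structure groups are $Sp(k)\times Sp(n-k)$. For $0<k<n$ the corresponding element is not central. Thus $G_{\mathrm{ad}}$ never acts freely on $Z$, however the $\cC_j$ are chosen. Nevertheless all $n+1$ sectors have torsion-free $K$-theory.
\end{example}

\begin{example}
Let $G=G_2$. The semisimple centralizers are $G_2$, $SU(3)$ and $SO(4)$. The first two sectors have torsion-free $K$-theory in every genus. So does the third when $g=0$ and the $\cC_j$ are regular. For $g\geq1$ we do not know whether the third sector has torsion, because $\pi_1(SO(4))=\Z/2$.
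\end{example}

\section{Fuchsian groups and Seifert fibered homology spheres}\label{sec:seifert}

Because Theorem~\ref{thm:main} allows arbitrary conjugacy classes, it applies when the boundary holonomies have finite order. The fundamental group of a closed oriented two-dimensional orbifold has a presentation
\[
\Gamma=\Bigl\langle a_i,b_i,c_j \Bigm| c_1^{m_1}=\dots=c_r^{m_r}=\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^rc_j=1\Bigr\rangle .
\]
Every cocompact {\bf Fuchsian group} is of this form.

\begin{theorem}\label{thm:fuchsian}
If $\pi_1(G)$ is torsion-free, then $K_G^*(\Hom(\Gamma,G))$ is a free abelian group. It vanishes in odd degree when $g=0$.
\end{theorem}

\begin{proof}
The solutions of $c^{m_j}=e$ form finitely many conjugacy classes in $G$. So $\Hom(\Gamma,G)$ is a finite disjoint union of spaces of the form \eqref{eq:Z}, and Theorem~\ref{thm:main} applies to each.
\end{proof}

Finally, let $\Sigma$ be a {\bf Seifert fibered homology $3$-sphere}. Fintushel and Stern \cite{FS90} conjectured that each component of its moduli space of irreducible flat $SU(2)$-connections carries a Morse function with only even indices. This was proved in \cite{BO90,KK91}, and unitary groups of higher rank were studied by Boden \cite{Bod91}. Such a function forces the $K$-theory to be free and even. That consequence holds for every simply connected structure group. We call a representation {\bf irreducible} if the centralizer of its image is the center of $G$.

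\begin{corollary}
Let $G$ be simply connected, and let $\mathcal R$ be a connected component of $\Hom(\pi_1\Sigma,G)$ consisting of irreducible representations. Then $K^0(\mathcal R/G)$ is free abelian and $K^1(\mathcal R/G)=0$.
\end{corollary}

\begin{proof}
The group $\pi_1\Sigma$ is generated by a central element $z$ and elements $c_1,\dots,c_r$, subject to relations $c_j^{m_j}=z^{n_j}$, with $m_j\geq1$, and $c_1\cdots c_r=z^{n_0}$. Consider the representations that send $z$ into the center of $G$, which is finite. For these, each $c_j$ is sent into one of finitely many conjugacy classes. Regarding the image of $z^{-n_0}$ as one more conjugacy class, we see that such representations form a finite disjoint union of spaces \eqref{eq:Z} with $g=0$. Every irreducible representation sends $z$ into the center, so $\mathcal R$ is a component of one of these spaces. The group $G_{\mathrm{ad}}$ acts freely on $\mathcal R$, and Corollary~\ref{cor:adjoint} gives the result.
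\end{proof}

\end{document}
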